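\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\HNN}{\mathrm{HNN}}

\begin{document}

\title[On free constructions of quadratic pro-$p$ groups]{On amalgams and HNN-extensions of pro-$p$ groups with quadratic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadrelli, Snopce and Vannacci gave conditions for a proper amalgam, or a proper HNN-extension, of pro-$p$ groups with quadratic $\F_p$-cohomology to have quadratic cohomology again. We show that their theorem on amalgams is false as stated, for every prime $p$. It becomes true, with a proof of a few lines, if one of the two restriction maps has a multiplicative section, and we determine exactly when its conclusion holds. The same elementary lemma gives a short proof of their theorem on HNN-extensions at full strength.
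\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A pro-$p$ group $G$ is \emph{quadratic} if the algebra $H^\bullet(G)=H^\bullet(G,\F_p)$ is generated in degree $1$ and defined by relations of degree $2$. By the Rost--Voevodsky theorem \cite{voev}, the maximal pro-$p$ Galois group of a field containing a primitive $p$-th root of unity is quadratic. This makes it useful to know which group-theoretic constructions preserve the property.

The two main theorems of Quadrelli, Snopce and Vannacci \cite[Thms.~B and~C]{QSV} address this question for amalgams and HNN-extensions. (We follow the arXiv version of \cite{QSV}.) To state their hypotheses, call a pair $(G,H)$, with $H$ a closed subgroup of $G$, \emph{admissible} if $G$ and $H$ are quadratic and
\begin{itemize}
\item[(i)] $\res^1_{G,H}\colon H^1(G)\to H^1(H)$ is surjective;
\item[(ii)] $\ker(\res^2_{G,H})=\ker(\res^1_{G,H})\cdot H^1(G)$, where the product is the cup product.
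\end{itemize}
Then \cite[Thm.~B]{QSV} asserts that a finitely generated proper amalgam $G_1\amalg_HG_2$ is quadratic whenever $(G_1,H)$ and $(G_2,H)$ are admissible.

\subsection{Main Results}
No proof of that assertion at full strength can be given, because it is false.

\begin{thmABC}\label{thm:A}
Let $p$ be any prime, let
\[
G_1=\langle x,y,u,v\mid [x,y][u,v]=[x,u]u^{p^2}=[x,v]=1\rangle
\]
as a pro-$p$ group, and let $H=\langle x,y\rangle\le G_1$. Then $(G_1,H)$ is admissible and the double $G_1\amalg_HG_1$ is proper, but the double is not quadratic.
\end{thmABC}

The next theorem replaces \cite[Thm.~B]{QSV}. For a connected graded algebra $X$ we write $\Tor_n(X)=\Tor_n^X(\F_p,\F_p)$.

\begin{thmABC}\label{thm:B}
Let $G=G_1\amalg_HG_2$ be a proper amalgam, with $(G_1,H)$ and $(G_2,H)$ admissible.
\begin{itemize}
\item[(a)] If at least one of the maps $\res^\bullet_{G_i,H}$ has a section which is a morphism of graded algebras, then $G$ is quadratic.
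\item[(b)] In general, $G$ is quadratic if and only if the restriction maps induce a surjection
\[
\Tor_3(H^\bullet(G_1))\oplus\Tor_3(H^\bullet(G_2))\longrightarrow\Tor_3(H^\bullet(H)).
\]
\end{itemize}
\end{thmABC}

The argument in \cite{QSV} tacitly assumes that \emph{both} restriction maps have such a section (see Remark~\ref{rem:gap}). So part (a) already contains every case covered by that argument, including its application to chordal graphs (see Remark~\ref{rem:raag}). Part (b) settles all the remaining cases.

The theorem on HNN-extensions, \cite[Thm.~C]{QSV}, needs no change.

\begin{thmABC}\label{thm:C}
Let $\phi\colon H\to H'$ be an isomorphism between closed subgroups of a pro-$p$ group $G_0$. Assume that $(G_0,H)$ is admissible and that $\res^1_{G_0,H}=\phi^*\circ\res^1_{G_0,H'}$. If $G=\HNN(G_0,H,\phi)$ is proper, then $G$ is quadratic.
\end{thmABC}

As in \cite{QSV}, we start from the Mayer--Vietoris sequences. The simplification comes afterwards. We choose no complements, compute no presentation of $H^\bullet(G)$, and make no use of the defining relations of $G$. We only locate the kernel of the quadratic cover of $H^\bullet(G)$ inside two ideals generated in degree $1$ whose product is zero.

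Quadratic covers and the bar complex are standard tools \cite[Ch.~1]{PP}. Fibre products of algebras over the ground field, which correspond to the case $H=1$, are treated in \cite{BF,Moore}. Palaisti \cite{Pal} studies universal Koszulity of fibre products over a larger base, notably for certain split maps and for Stanley--Reisner algebras. The description of $H^\bullet(G_0)$ and $H^\bullet(H)$ as quotients of $H^\bullet(G)$, used in the proof of Theorem~\ref{thm:C}, has an analogue for Koszul Lie algebras in work of Blumer \cite[\S2]{Blu}.

\subsection{Case $p=2$}
All statements and proofs hold for every prime. For $p=2$ it is assumed in \cite[\S2.4]{QSV} that classes of degree $1$ have square zero. Theorems~\ref{thm:B} and~\ref{thm:C} need neither this assumption nor finite generation. The groups in Theorem~\ref{thm:A} satisfy both.

\subsection{Structure of the article}
Section~\ref{sec:prelim} contains two small lemmas and the standard facts that we quote. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:free}, and Theorem~\ref{thm:A} in Section~\ref{sec:example}.

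\section{Preliminaries}\label{sec:prelim}

\subsection{Quadratic algebras}
An \emph{algebra} is a graded-commutative $\F_p$-algebra $X=\bigoplus_{n\ge0}X_n$ with $X_0=\F_p$, and morphisms preserve degrees. We put $X_+=\bigoplus_{n\ge1}X_n$. For a subspace $U\subseteq X_1$, the set $UX$ of sums of products is a two-sided ideal. If $X/UX$ is generated in degree $1$, then so is $X$, by induction on the degree.

The \emph{quadratic cover} $\mathrm qX$ is the quotient of the tensor algebra on $X_1$ by the ideal generated by $\ker(X_1\otimes X_1\to X_2)$. It is graded-commutative, since its generators anticommute. The natural map $\pi\colon\mathrm qX\to X$ is the identity in degree $1$ and is injective in degree $2$. Hence every morphism from a quadratic algebra to $X$ lifts to $\mathrm qX$. The algebra $X$ is quadratic if and only if $\pi$ is bijective.

\begin{lemma}\label{lem:kernel}
Let $f\colon X\to Y$ be a morphism, with $X$ generated in degree $1$ and $Y$ quadratic. Put $U=\ker f_1$. If $f_1$ is surjective and $\ker f_2=UX_1$, then $f$ is surjective and $\ker f=UX$.
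\end{lemma}

\begin{proof}
The induced map $X/UX\to Y$ is bijective in degree $1$ and injective in degree $2$. Its inverse in degree $1$ therefore respects the defining relations of $Y$, and extends to a morphism $Y\to X/UX$. The two morphisms are mutually inverse on generators.
\end{proof}

In particular, for an admissible pair the restriction map is surjective, and its kernel is generated in degree $1$.

\begin{lemma}\label{lem:cover}
Let $P$ be generated in degree $1$, with quadratic cover $\pi\colon Q\to P$. If $U\subseteq P_1=Q_1$ is a subspace such that $P/UP$ is quadratic, then $\pi^{-1}(UP)=UQ$.
\end{lemma}

\begin{proof}
As $\pi$ is bijective in degrees $1$ and $2$, Lemma~\ref{lem:kernel} applies to $Q\to P/UP$.
\end{proof}

The following is needed only for Theorem~\ref{thm:B}(b). The space $\Tor_n(X)$ is the $n$-th homology of the bar complex, given by $\Br_n(X)=X_+^{\otimes n}$ and
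\[
d[x_1|\cdots|x_n]=\sum_{i=1}^{n-1}(-1)^i[x_1|\cdots|x_ix_{i+1}|\cdots|x_n].
\]
The grading of $X$ induces an \emph{internal} grading, and $\Tor_{n,j}(X)$ denotes the part of internal degree $j$. It vanishes for $j<n$. An algebra generated in degree $1$ is quadratic if and only if $\Tor_{2,j}(X)=0$ for all $j\ge3$ \cite[Ch.~1, \S5]{PP}.

\subsection{Pro-$p$ groups and $\F_p$-cohomology}
Subgroups are closed, generators are topological generators, and $[g,h]=g^{-1}h^{-1}gh$. Amalgams and HNN-extensions are formed in the category of pro-$p$ groups. They are \emph{proper} if the groups they are built from embed in them.

A proper amalgam $G=G_1\amalg_HG_2$ has a long exact sequence \cite[Prop.~9.2.13]{RZ}
\begin{equation}\label{eq:MV}
\cdots\to H^n(G)\to H^n(G_1)\oplus H^n(G_2)\to H^n(H)\to H^{n+1}(G)\to\cdots.
\end{equation}
The first map is the pair of restrictions, and the second is the difference of the restrictions.

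A proper extension $G=\HNN(G_0,H,\phi)$ has a long exact sequence \cite[Prop.~9.4.2]{RZ}
\begin{equation}\label{eq:MVHNN}
\cdots\to H^n(G)\xrightarrow{\res}H^n(G_0)\xrightarrow{f}H^n(H)\xrightarrow{\delta}H^{n+1}(G)\to\cdots,
\end{equation}
where $f=\res_{G_0,H}-\phi^*\circ\res_{G_0,H'}$. Moreover, the class $\tau=\delta(1)\in H^1(G)$ satisfies
\begin{equation}\label{eq:tau}
\delta(\res_{G,H}(z))=\tau z\qquad\text{for all }z\in H^\bullet(G).
\end{equation}
To see this, recall that the standard graph of $G$ is a pro-$p$ tree \cite[Thm.~4.1]{RZtrees}. This gives an exact sequence of $G$-modules of continuous functions
\[
0\to\F_p\to\mathcal C(G/G_0,\F_p)\to\mathcal C(G/H,\F_p)\to0,
\]
and \eqref{eq:MVHNN} is its cohomology sequence, by Shapiro's lemma. The Shapiro isomorphism identifies $\res_{G,H}(z)$ with $1\cup z$, where $1$ is the constant function on $G/H$. Finally, $\delta(1\cup z)=\delta(1)\cup z$ (see \cite[\S\S1.4, 1.6]{NSW}).

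The last fact is needed only for Theorem~\ref{thm:A}. Let $S$ be the free pro-$p$ group on $x_1,\dots,x_d$, and let $G=S/R$, where $R$ is normally generated by elements
\[
r_h\equiv\prod_{k<l}[x_k,x_l]^{a_{hkl}}\pmod{S^{p^2}[[S,S],S]}.
\]
Let $\chi_1,\dots,\chi_d$ be the dual basis of $H^1(G)$. Then $H^2(G)$ is dual to $R/R^p[R,S]$, so a class is determined by its values on the $r_h$. Up to a global sign, these satisfy
\begin{equation}\label{eq:cup}
(\chi_k\chi_l)(r_h)=a_{hkl}\quad(k<l),\qquad \chi_k^2(r_h)=0;
\end{equation}
see \cite[Prop.~3.9.13]{NSW}.

\section{Free constructions of quadratic pro-$p$ groups}\label{sec:free}

\subsection{Amalgamated products}\label{ssec:amalg}
Let $G=G_1\amalg_HG_2$ be proper, with both pairs admissible. Write $A$, $B$, $C$, $P$ for the cohomology algebras of $G_1$, $G_2$, $H$, $G$. The restrictions $\rho_A\colon A\to C$ and $\rho_B\colon B\to C$ are surjective, so \eqref{eq:MV} identifies $P$ with the fibre product
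\begin{equation}\label{eq:fibre}
P=\{(a,b)\in A\times B\mid\rho_A(a)=\rho_B(b)\}.
\end{equation}
Put $I=\ker\rho_A\times0$ and $J=0\times\ker\rho_B$, and let $U=I_1$ and $V=J_1$ be their parts of degree $1$. Both projections of $P$ are onto, and both kernels $\ker\rho_A$, $\ker\rho_B$ are generated in degree $1$. Hence
\[
I=UP,\qquad J=VP,\qquad P/UP=B,\qquad P/VP=A,\qquad IJ=0.
\]
In particular, $P$ is generated in degree $1$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}(a)}]
Let $\pi\colon Q\to P$ be the quadratic cover. By Lemma~\ref{lem:cover}, the kernels of $Q\to B$ and $Q\to A$ are $UQ$ and $VQ$. Thus $\ker\pi\subseteq UQ\cap VQ$.

By symmetry we may assume that $\rho_B$ has a section $s$. The morphism $A\to P$, $a\mapsto(a,s\rho_A(a))$, lifts to $\sigma\colon A\to Q$, because $A$ is quadratic. Then $\sigma$ is a section of $Q\to A$, so $Q=\sigma(A)\oplus VQ$. Now $U\subseteq\sigma(A)$, and $UV=0$ in $Q_2=P_2$. Therefore $UQ=U\sigma(A)\subseteq\sigma(A)$, and $UQ\cap VQ=0$.
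\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}(b)}]
It suffices to show that, for every $j\ge3$,
\begin{equation}\label{eq:coker}
\Tor_{2,j}(P)\cong\operatorname{coker}\bigl(\Tor_{3,j}(A)\oplus\Tor_{3,j}(B)\to\Tor_{3,j}(C)\bigr).
\end{equation}
Let $K$ and $M$ be the kernel and the image of $\Br(P)\to\Br(A)\oplus\Br(B)$. Write $P_+=I\oplus J\oplus D$ as a graded vector space, and expand $P_+^{\otimes n}$ into words in $I$, $J$, $D$. The words that survive in $\Br(A)$ are those without $J$, those that survive in $\Br(B)$ are those without $I$, and those that survive in $\Br(C)$ involve only $D$. Hence $K$ is the sum of the words containing both $I$ and $J$, and there is an exact sequence of complexes
\[
0\to M\to\Br(A)\oplus\Br(B)\to\Br(C)\to0.
\]
Since $\Tor_{2,j}(A)=\Tor_{2,j}(B)=0$, the cokernel in \eqref{eq:coker} is isomorphic to $H_{2,j}(M)$.

Next, $K_1=0$ and $K_2=(I\otimes J)\oplus(J\otimes I)$. For $a\in I$, $b\in J$ and $z\in P_1$, the tensors $[z|a|b]$ and $[a|b|z]$ lie in $K_3$. As $ab=0$, their boundaries are $-[za|b]$ and $[a|bz]$. These span $I\otimes J$ in internal degrees at least $3$, because $I$ and $J$ are generated in degree $1$. The same argument applies to $J\otimes I$. Thus $H_{2,j}(K)=0=H_1(K)$, and the exact sequence $0\to K\to\Br(P)\to M\to0$ gives $\Tor_{2,j}(P)\cong H_{2,j}(M)$.
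\end{proof}

\begin{coro}\label{cor:split}
A proper amalgam $G_1\amalg_HG_2$ of admissible pairs is quadratic in each of the following cases:
\begin{itemize}
\item[(a)] $H$ is a retract of $G_2$;
\item[(b)] $H^\bullet(H)$ is an exterior algebra, and $\alpha^2=0$ for all $\alpha\in H^1(G_2)$ (which is automatic for odd $p$).
\end{itemize}
\end{coro}

\begin{proof}
In case (a), the retraction induces a section of $\rho_B$. In case (b), any linear section of $\rho_B$ in degree $1$ extends to a morphism of algebras. Now apply Theorem~\ref{thm:B}(a).
\end{proof}

\begin{remark}\label{rem:raag}
The proof of \cite[Thm.~H]{QSV}, on generalised right-angled Artin pro-$p$ groups of chordal graphs, applies the amalgam theorem over a uniform subgroup, whose cohomology is an exterior algebra. Corollary~\ref{cor:split}(b) justifies that step. It also justifies the amalgamation over a clique in the proof of \cite[Thm.~1.2]{Qua}. More generally, the projection of the exterior Stanley--Reisner algebra of a graph onto that of a full subgraph has a section, which sends each vertex to itself.
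\end{remark}

\subsection{HNN extensions}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:C}}]
Write $A$, $C$, $P$ for the cohomology algebras of $G_0$, $H$, $G$, and let $r\colon P\to A$ and $\rho\colon A\to C$ be the restrictions. The map $f$ in \eqref{eq:MVHNN} is the difference of two morphisms of algebras which agree on the generating space $A_1$. So $f=0$, which means that $r$ is surjective and $\delta$ is injective. Since $\rho r$ is surjective, \eqref{eq:tau} gives
\[
\ker r=\tau P,\qquad\{z\in P\mid\tau z=0\}=\ker(\rho r).
\]
Thus $P/\tau P\cong A$, and $P$ is generated in degree $1$. Both $\ker r$ and $\ker\rho$ are generated in degree $1$, so $\ker(\rho r)=VP$ for some $V\subseteq P_1$, and $P/VP\cong C$.

Let $\pi\colon Q\to P$ be the quadratic cover and let $w\in\ker\pi$. By Lemma~\ref{lem:cover} with $U=\F_p\tau$, we have $w=\tau z$ for some $z\in Q$. Then $\tau\pi(z)=0$, so $\pi(z)\in VP$. By Lemma~\ref{lem:cover} again, $z\in VQ$. As $\tau V=0$ in $Q_2=P_2$, we conclude that $w=0$.
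\end{proof}

\section{A non-quadratic amalgam}\label{sec:example}

Let $F$ be the free pro-$p$ group on $y,u,v$. Put $\lambda=1+p^2$, and define an automorphism $\theta$ of $F$ by
\[
\theta(y)=y[u,v],\qquad\theta(u)=u^\lambda,\qquad\theta(v)=v.
\]
It acts trivially on the Frattini quotient $F/\Phi(F)$, and the automorphisms with this property form a pro-$p$ group \cite[Prop.~5.5]{DDMS}. So we may form the pro-$p$ group $F\rtimes\langle x\rangle$, with $\langle x\rangle\cong\Z_p$ and $x^{-1}gx=\theta(g)$ for $g\in F$. Its three defining relations are equivalent to those in Theorem~\ref{thm:A}. Hence $G_1=F\rtimes\langle x\rangle$, and $\mathrm{cd}(G_1)\le2$.

Let $A=H^\bullet(G_1)$, and let $\xi,\eta,\mu,\nu$ be the basis of $A_1$ dual to $x,y,u,v$. By \eqref{eq:cup}, the classes $\xi\mu,\xi\nu,\mu\nu$ form a basis of $A_2$, all classes of degree $1$ have square zero, and
\begin{equation}\label{eq:rels}
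\eta\mu=\eta\nu=0,\qquad\xi\eta=\mu\nu.
\end{equation}

\begin{lemma}\label{lem:G1}
The group $G_1$ is quadratic.
\end{lemma}

\begin{proof}
We have $A_n=0$ for $n\ge3$, so $A$ is generated in degree $1$ and it suffices to show that $\mathrm qA$ vanishes in degree $3$. In $\mathrm qA$, the relations \eqref{eq:rels} give $\xi\eta\mu=\xi\eta\nu=\eta\mu\nu=0$ and $\xi\mu\nu=\xi^2\eta=0$.
\end{proof}

\begin{lemma}\label{lem:free}
The subgroup $H=\langle x,y\rangle$ of $G_1$ is a free pro-$p$ group.
\end{lemma}

\begin{proof}
Let $N\le F$ be generated by the elements $\theta^n(y)$ for $n\in\Z$, so that $H=N\rtimes\langle x\rangle$. The quotient $L=N/\Phi(N)$ is generated by the image of $y$ as a module over $\F_p[[\langle x\rangle]]=\F_p[[T]]$, where $T=x-1$.

We claim that $L$ is infinite. Let $E$ be the additive group of $\F_p[[\langle u\rangle]]$, on which $u$ acts by multiplication. Define $\psi\colon F\to E\rtimes\langle u\rangle$ by killing $y$, sending $u$ to $u$, and sending $v$ to the ring identity $1\in E$. Since $\theta^n(y)\in y[F,F]$, we have $\psi(N)\subseteq E$. Thus $\psi(N)$ is elementary abelian, and so it is a quotient of $L$. It contains the elements
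\[
\psi\bigl(\theta^n(y)^{-1}\theta^{n+1}(y)\bigr)=\psi\bigl([u^{\lambda^n},v]\bigr)=1-u^{\lambda^n}\qquad(n\ge0),
\]
which are pairwise distinct. This proves the claim.

Every proper quotient of $\F_p[[T]]$ is finite, so $L\cong\F_p[[T]]$. Hence $x-1$ is injective on $L$, and surjective on its Pontryagin dual $H^1(N)$. Both $N\le F$ and $\langle x\rangle$ have cohomological dimension at most $1$, so the Hochschild--Serre spectral sequence gives
\[
H^2(H)\cong H^1(\langle x\rangle,H^1(N))\cong H^1(N)/(x-1)H^1(N)=0.
\]
Therefore $H$ is free \cite[Prop.~3.5.17]{NSW}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}}]
Both $G_1$ and $H$ are quadratic, by Lemmas~\ref{lem:G1} and~\ref{lem:free}. The classes $\xi,\eta$ restrict to a basis of $H^1(H)$, and $\mu,\nu$ restrict to zero. This gives (i). As $H^2(H)=0$, the kernel of $\res^2_{G_1,H}$ is all of $A_2$. It is spanned by $\xi\mu,\xi\nu,\mu\nu$, so it equals $\mu A_1+\nu A_1$. This gives (ii), and $(G_1,H)$ is admissible.

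Let $G=G_1\amalg_HG_1$. The identity maps of the two factors induce a homomorphism $G\to G_1$ which is left inverse to both structure maps. So the amalgam is proper.

By \eqref{eq:fibre}, the algebra $P=H^\bullet(G)$ has $P_2=A_2\oplus A_2$ and $P_3=0$. A basis of $P_1$ consists of
\[
(\xi,\xi),\quad(\eta,\eta),\quad(\mu,0),\quad(\nu,0),\quad(0,\mu),\quad(0,\nu),
\]
which we denote by $\xi,\eta,\mu,\nu,\mu',\nu'$. All elements of $P_1$ have square zero, and the six products $\xi\mu,\xi\nu,\mu\nu,\xi\mu',\xi\nu',\mu'\nu'$ form a basis of $P_2$. By \eqref{eq:rels}, the cover $\mathrm qP$ is therefore the quotient of the exterior algebra $\Lambda(P_1)$ by the nine relations
\[
\eta\mu,\ \ \eta\nu,\ \ \eta\mu',\ \ \eta\nu',\ \ \mu\mu',\ \ \mu\nu',\ \ \nu\mu',\ \ \nu\nu',\qquad\kappa=\xi\eta-\mu\nu-\mu'\nu'.
\]

Let $\omega$ be the linear form on $\Lambda^3(P_1)$ with
\[
\omega(\xi\mu\nu)=1,\qquad\omega(\xi\mu'\nu')=-1,
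\]
and with value $0$ on the other basis monomials. It kills all multiples of the eight monomial relations, since none of them divides $\xi\mu\nu$ or $\xi\mu'\nu'$. It kills $\xi\kappa=-\xi\mu\nu-\xi\mu'\nu'$. It also kills the product of $\kappa$ with any other generator, because each monomial in such a product either contains $\eta$ or does not contain $\xi$. So $\omega$ induces a non-zero form on $(\mathrm qP)_3$. Since $P_3=0$, the algebra $P$ is not quadratic.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of \cite[Thm.~B]{QSV} begins by writing $H^\bullet(H)=\Lambda(W)/(\Omega_H)$ and lifting $W$ to $H^1(G_i)$. It then lists $\Omega_H$ among the relations of $H^\bullet(G_i)$, for $i=1,2$. This says precisely that the lift extends to a multiplicative section of $\res^\bullet_{G_i,H}$. Condition (ii) gives less: the lifted relations hold only modulo the ideal generated by $\ker(\res^1_{G_i,H})$. In the example above, the relation $\xi\eta=0$ of $H^\bullet(H)$ lifts to $\xi\eta=\mu\nu\ne0$. By Theorems~\ref{thm:A} and~\ref{thm:B}(a), no other choice of lifts removes this error term.
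\end{remark}

\end{document}
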